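\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm O}
\newcommand{\D}{\mathrm D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\Of}{\widehat{\mathcal O}}
\newcommand{\Oa}{\mathcal O}
\newcommand{\Ou}{\mathcal O^{\mathrm u}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ser}{\langle\!\langle z\rangle\!\rangle}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
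\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}

\title{Free power series expansions through ring epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klep and \v Spenko showed that an analytic free map has, about any $g$-tuple of matrices $A$, a power series expansion with coefficients in the double centralizer of $A$. We determine exactly which expansions occur, with no assumption on $A$. The optimal coefficient algebra is the largest algebra of matrices $E(A)$ into which the algebra generated by $A$ embeds epimorphically. It classifies points up to free bianalytic changes of variables. With $N=\dim E(A)$, germs at $A$ correspond bijectively to $N$-tuples of unconstrained power series in $(g-1)N+1$ variables, and the correspondence preserves convergence. This lets us find all points at which Hermite interpolation by free polynomials is possible, and classify the algebras of germs; both questions had been settled for semisimple points. We also describe all Taylor series of smooth and of analytic free maps with involution.
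\end{abstract}

\maketitle

\section{Introduction}

Free maps are functions of tuples of matrices of all sizes that are compatible with direct sums and changes of basis \cite{Tay72,Tay73,KV}. Analytic free maps about a scalar point are just convergent power series in noncommuting variables. About a non-scalar point $A\in M_n(\F)^g$ the picture is more involved. Klep and \v Spenko \cite[Theorems 4.7 and 4.10]{KS} proved that
\begin{equation}\label{eq:KS}
f(X)=\sum_{m\ge0}f_m(X-A),\qquad f_m\in C(C(A))*\F\gen x,
\end{equation}
where $C(C(A))$ is the double centralizer, and gave an analog for free maps with involution. Most series of this shape do not define free maps. Those that do are subject to an infinite system of linear constraints, found by Kaliuzhnyi-Verbovetskyi and Vinnikov \cite{KV}.

Even the possible constant terms in \eqref{eq:KS} have, as far as we know, not been determined. Agler and McCarthy \cite[Section 7]{AM2} showed that $f(A)$ can lie outside the algebra $\F\gen A$ generated by $A$. The most complete results are due to Klep, Vinnikov and Vol\v ci\v c \cite[Theorems C--F]{KVV}, who treat \emph{semisimple} points, where $\F\gen A=C(C(A))$. At such points they interpolate free maps by polynomials to any order, identify the formal germs with a completion of the free algebra, and classify the algebras of germs.

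In this paper we describe the expansions \eqref{eq:KS} completely, at every point. The central object is the largest subalgebra $E(A)\subseteq M_n(\F)$ for which $\F\gen A\subseteq E(A)$ is an epimorphism of rings. It is the last term of a descending chain, computable by linear algebra, whose first step is the double centralizer. Our results are as follows; the terminology is explained in Section \ref{sec:prelim}.
\begin{enumerate}[\rm(1)]
\item In \eqref{eq:KS} one can replace $C(C(A))$ by $E(A)$, and by nothing smaller: $E(A)$ is exactly the set of values $f(A)$ (Theorem \ref{thm:coef}).
\item A free bianalytic change of variables takes $A$ to $A'$ if and only if $E(A)=E(A')$ (Theorem \ref{thm:equiv}).
\item Let $N=\dim E(A)$ and $r=(g-1)N+1$. There are fixed free maps $t_i,q_e$ such that every germ at $A$ is uniquely of the form
\[
f=\sum_{i=1}^N t_i\,\varphi_i(q_1,\dots,q_r).
\]
The free power series $\varphi_i$ are arbitrary, and they converge if and only if $f$ is analytic (Theorem \ref{thm:main}).
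\item Hermite interpolation and local approximation by free polynomials hold at $A$ if and only if $E(A)=\F\gen A$ (Corollary \ref{cor:hermite}). The algebras of germs are classified by $E(A)/\rad E(A)$ (Corollary \ref{cor:iso}).
\item The expansion in (3) has a version for free maps with involution. It needs only smoothness, and every formal series arises from a smooth map (Theorem \ref{thm:O}).
\end{enumerate}
Section \ref{sec:ex} contains examples, including one with $\F\gen A\subsetneq E(A)\subsetneq C(C(A))$.

Several ideas come from earlier work. Regarding algebras of free maps as localizations of the free algebra goes back to Taylor \cite{Tay72}. Dominions and ring epimorphisms were studied by Isbell \cite{Isb} and Silver \cite{Sil}. Our construction of free maps with prescribed values extends the use of the implicit function theorem in the example of \cite{AM2}. The $t_i$ and $q_e$ come from Lewin's Schreier technique \cite{Lew}, and for $g=1$ the expansion in (3) is the classical Jacobi series \cite{Wal}.

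\section{Preliminaries}\label{sec:prelim}

Here we fix the terminology and collect the facts from free analysis that will be used.

\subsection{Notation}
Let $\F\in\{\RR,\CC\}$ and $M_n=M_n(\F)$. Subalgebras contain the identity. We write $\F\gen x$ for the free algebra on $x=(x_1,\dots,x_g)$, and $\F\ser$ for the formal power series in noncommuting variables $z=(z_1,\dots,z_r)$. The norm of a tuple of matrices is the largest of their operator norms. Throughout, $A\in M_n^g$ and $C(A)$ is its centralizer in $M_n$.

A tensor $u\otimes v\in M_d\otimes M_e$ is identified with the operator $S\mapsto uSv$ on $d\times e$ matrices. Every linear operator on that space comes from exactly one element of $M_d\otimes M_e$. We put $\ad b=b\otimes1-1\otimes b$.

Elements of $M_{ns}$ are viewed as $s\times s$ arrays of $n\times n$ blocks, and $a\in M_n$ is identified with $a^{\oplus s}$. A tuple $H\in M_{ns}^g$ is {\bf triangular} if its arrays are strictly upper triangular. A {\bf series} is a formal sum $\sum_mf_m$, where $f_m$ is a homogeneous element of degree $m$ of the free product $M_n*\F\gen x$. A series can be evaluated at triangular tuples, because $f_m(H)=0$ for $m\ge s$. These values determine it: if $s=m+1$ and $H$ is supported on the first superdiagonal, then the corner block of the value is the multilinear map $(M_n^g)^m\to M_n$ given by $f_m$, and this map determines $f_m$.

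A series is {\bf convergent} if there are constants $K_s$ with
\[
\|f_m(H)\|\le K_s^{m+1}\|H\|^m\qquad\text{for all $m$, $s$ and $H\in M_{ns}(\CC)^g$},
\]
and {\bf uniformly convergent} if $K_s$ can be chosen independent of $s$. With $n=1$ this applies to $\F\ser$.

\subsection{Free Maps and Their Germs}
Let $G=\GL$, or let $G=\OO$ and $\F=\RR$. A {\bf $G$-free set} is a set $\cU=\bigcup_d\cU[d]$, $\cU[d]\subseteq M_d^g$, closed under direct sums and under simultaneous conjugation by $G_d$. A {\bf $G$-free map} on $\cU$ sends $\cU[d]$ to $M_d$ and commutes with both operations. Without a prefix, ``free'' means $\GL$-free; the $\OO$-free maps are the {\bf free maps with involution}. For positive numbers $\delta=(\delta_s)_s$ let
\[
\cB(A,\delta)=\bigcup_s\{X\in M_{ns}^g\mid\|X-A\|<\delta_s\}.
\]
We write $\cB(A,\rho)$ if all $\delta_s$ equal $\rho$.

As in \cite{KS}, a $G$-free map is {\bf analytic} (resp.\ {\bf smooth}) {\bf at $A$} if it is defined and $\F$-analytic (resp.\ $C^\infty$) on some $\cB(A,\delta)$. A free map is {\bf uniformly analytic at $A$} if it is defined on some $\cB(A,\rho)$ and its levels extend holomorphically to the corresponding complex balls, with a bound independent of $s$. Two maps have the same germ if they agree near $A^{\oplus s}$ for each $s$. The germs of analytic and of uniformly analytic free maps form algebras $\Oa_A\supseteq\Ou_A$.

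We use the following result of Klep and \v Spenko.

\begin{proposition}[{\cite[Proposition 4.3]{KS}}]\label{prop:KS}
A homogeneous polynomial map on $\bigcup_sM_{ns}^g$ that respects direct sums and conjugation by $G_s\otimes I_n$ is given by an element of $M_n*\F\gen x$ if $G=\GL$, and by an element of $M_n*\RR\gen{x,x^t}$ if $G=\OO$.
\end{proposition}

This applies to the homogeneous parts of the Taylor series of a $G$-free map at the points $A^{\oplus s}$. So each $f\in\Oa_A$ is given near these points by a convergent series $\sum f_m(X-A)$. By Cauchy's estimates the series is uniformly convergent if $f\in\Ou_A$. Conversely, a (uniformly) convergent $\varphi=\sum\varphi_m\in\F\ser$ is a free map on the free set where $\sum\varphi_m(Z)$ converges, and is (uniformly) analytic at $0$.

Let $\cN(A)$ be the free set of all tuples similar to some $A+H$ with $H$ triangular. A {\bf formal germ} at $A$ is any free map on $\cN(A)$; cf.\ \cite[Chapter 5]{KV}, \cite[Section 2.4]{KVV}. Formal germs form an algebra $\Of_A$. A formal germ {\bf vanishes to order $m$} if it is zero on $\cN(A)[nm]$.

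Conjugation by block scalar diagonal matrices makes a triangular $H$ arbitrarily small. Hence every $f\in\Oa_A$ is defined on $\cN(A)$ and satisfies $f(A+H)=\sum f_m(H)$ there. Restriction is therefore injective, and we regard
\[
\Ou_A\subseteq\Oa_A\subseteq\Of_A .
\]

\subsection{Differences}
The next lemma is part of the calculus of \cite[Chapter 2]{KV}. It requires no regularity, and we include its short proof. It applies to $\cU=\cN(A)$.

\begin{lemma}\label{lem:diff}
Let $f$ be a free map on a free set $\cU$ that contains every $\left(\begin{smallmatrix}X&Z\\0&Y\end{smallmatrix}\right)$ with $X\in\cU[d]$, $Y\in\cU[e]$. There are $\Delta_kf(X,Y)\in M_d\otimes M_e$ such that
\[
f\begin{pmatrix}X&Z\\0&Y\end{pmatrix}=\begin{pmatrix}f(X)&\sum_k\Delta_kf(X,Y)(Z_k)\\0&f(Y)\end{pmatrix}.
\]
For all $d\times e$ matrices $S$,
\begin{equation}\label{eq:diff}
f(X)S-Sf(Y)=\sum_k\Delta_kf(X,Y)(X_kS-SY_k).
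\end{equation}
For linear functionals $\lambda,\mu$, the maps $X\mapsto(\id\otimes\lambda)\Delta_kf(X,Y)$ and $Y\mapsto(\mu\otimes\id)\Delta_kf(X,Y)$ are free on $\cU$.
\end{lemma}

\begin{proof}
If $XS=SY$, then $\sigma=\left(\begin{smallmatrix}I&S\\0&I\end{smallmatrix}\right)$ commutes with $X\oplus Y$, so $f(X)S=Sf(Y)$. Thus free maps respect intertwiners. Conversely, a size-preserving map that respects intertwiners is free.

The inclusion of the first block and the projection onto the second show that the value of $f$ above is block triangular with the stated diagonal. Call its corner $\Delta(X,Y,Z)$. If $X'S=SX$, the intertwiner $S\oplus I$ gives
\begin{equation}\label{eq:int}
S\,\Delta(X,Y,Z)=\Delta(X',Y,SZ).
\end{equation}
Scalar $S$ show that $\Delta$ is homogeneous in $Z$. The three intertwiners $(I\ 0)$, $(0\ I)$, $(I\ I)$ from $X\oplus X$ to $X$ show that it is additive. So the $\Delta_kf$ exist. Conjugating $X\oplus Y$ by $\sigma$, now with $S$ arbitrary, gives \eqref{eq:diff}. Finally, \eqref{eq:int} says that $X\mapsto(\id\otimes\lambda)\Delta_kf(X,Y)$ respects intertwiners. The second variable is treated symmetrically.
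\end{proof}

\subsection{Implicit Functions}
For $\F=\CC$ the following is known \cite{AM2,AKV}. The proof below covers both fields.

\begin{lemma}\label{lem:ift}
Let $p=(p_1,\dots,p_h)$ be uniformly analytic at $(A,c)\in M_n^g\times M_n^h$, with $p(A,c)=0$. Suppose that the derivative $L$ of $Y\mapsto p(A,Y)$ at $c$ is invertible on $M_n^h$. Then there is $y\in(\Ou_A)^h$ with $y(A)=c$ such that, on some $\cB((A,c),\rho)$, we have $p(X,Y)=0$ if and only if $Y=y(X)$.
\end{lemma}

\begin{proof}
At level $ns$ the derivative is $L$ applied to each block. Since $L^{-1}$ is an array of elements of $M_n\otimes M_n$, its blockwise extensions are bounded independently of $s$. By Cauchy's estimates there are $0<\rho<\eta$, independent of $s$, with the following property. For complex $X$ with $\|X-A\|<\rho$, the map $Y\mapsto Y-L^{-1}p(X,Y)$ is a $\frac12$-contraction on $\|Y-c\|\le\eta$ and moves $c$ by at most $\eta/4$. Its unique fixed point $y(X)$ satisfies $\|y(X)-c\|\le\eta/2$. It is holomorphic in $X$, and it is real if $\F=\RR$ and $X$ is real.

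By uniqueness $y$ respects direct sums. Let $X,X'\in\cB(A,\rho)$ and $XS=SX'$. For small $\tau\ne0$ the matrix $\sigma=\left(\begin{smallmatrix}I&\tau S\\0&I\end{smallmatrix}\right)$ commutes with $X\oplus X'$, and $\sigma\,y(X\oplus X')\,\sigma^{-1}$ is another solution within $\eta$ of $c$. Hence $y(X)S=Sy(X')$. So $y(\sigma X\sigma^{-1}):=\sigma y(X)\sigma^{-1}$ extends $y$ to a free map on the set of all conjugates of points of $\cB(A,\rho)$.
\end{proof}

In particular, let $\Phi\in(\Ou_A)^g$ have invertible derivative at $A$, and put $A'=\Phi(A)$. Solving $\Phi(Y)-X=0$ gives an inverse $\Psi\in(\Ou_{A'})^g$. We call such a $\Phi$ a {\bf change of variables} from $A$ to $A'$. Its series shows that it maps $\cN(A)[ns]$ into $\cN(A')[ns]$, and likewise for $\Psi$. So composition with $\Phi$ is an isomorphism $\Of_{A'}\to\Of_A$. It preserves the order of vanishing and identifies the analytic, as well as the uniformly analytic, germs.

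\section{The Coefficients of Power Series Expansions}\label{sec:coef}

We first define $E(A)$ algebraically, and then prove that it is the optimal algebra of coefficients.

\subsection{The Epimorphic Hull}
Let $B\subseteq M_n$ be a subalgebra containing $A_1,\dots,A_g$. Write $\Lambda(B)=B\otimes B$, regarded as an algebra of operators on $M_n$, and set
\[
\dom B=\Big\{b\in B\ \Big|\ \ad b\in\sum_k\Lambda(B)\ad A_k\Big\}.
\]
We say that $B$ is {\bf epic over $A$} if $\dom B=B$. The left ideal in this definition is spanned by the tensors $uA_k\otimes v-u\otimes A_kv$ with $u,v\in B$. So $\dom B$ consists of those $b$ with $b\otimes1=1\otimes b$ in $B\otimes_{\F\gen A}B$. This is the dominion of $\F\gen A$ in $B$, and $B$ is epic exactly when $\F\gen A\subseteq B$ is a ring epimorphism \cite{Isb,Sil}. We will only use the definition.

\begin{lemma}\label{lem:hull}
Let $E_0=M_n$ and $E_{j+1}=\dom E_j$. Then $E_1=C(C(A))$, and the chain $E_0\supseteq E_1\supseteq\cdots$ stabilizes at the largest subalgebra of $M_n$ that is epic over $A$.
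\end{lemma}

\begin{proof}
Since $\ad(bc)=(b\otimes1)\ad c+(1\otimes c)\ad b$, the set $\dom B$ is a subalgebra containing the $A_k$. It increases with $B$. So the stable term of the chain is epic and contains all epic subalgebras. Finally, $\Lambda(M_n)$ is the algebra of all operators on $M_n$, and the left ideal generated by the $\ad A_k$ consists of the operators vanishing on $\bigcap_k\ker\ad A_k=C(A)$.
\end{proof}

We denote this largest algebra by $E(A)$ and call it the {\bf epimorphic hull}. Thus
\[
\F\gen A\subseteq E(A)\subseteq C(C(A)).
\]
The point $A$ is {\bf saturated} if $E(A)=\F\gen A$. This holds if $\F\gen A$ is semisimple, and also if $g=1$, since in both cases $C(C(A))=\F\gen A$.

\subsection{Values and Coefficients}

\begin{theorem}\label{thm:coef}
For every $f\in\Of_A$ there is a unique series with $f(A+H)=\sum_mf_m(H)$ for triangular $H$, and
\[
f_m\in E(A)*\F\gen x\qquad\text{for all $m$}.
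\]
In particular this holds for the expansion \eqref{eq:KS} of an analytic free map. Conversely, every element of $E(A)$ equals $f(A)$ for some $f\in\Ou_A$.
\end{theorem}

The converse is contained in the next lemma, which also prescribes first derivatives. The polynomials in its proof express the exactness of the conormal sequence of an algebra extension; cf.\ \cite{CQ}.

\begin{lemma}\label{lem:first}
Let $B=E(A)$. Suppose $c_1,\dots,c_h\in B$ and $\omega_{jk}\in\Lambda(B)$ satisfy $\ad c_j=\sum_k\omega_{jk}\ad A_k$. Then there are $y_j\in\Ou_A$ with
\[
y_j(A)=c_j,\qquad \D y_j(A)(H)=\sum_k\omega_{jk}(H_k).
\]
\end{lemma}

\begin{proof}
As $B$ is epic, we may enlarge the list so that the $c_j$ span $B$. Put $T=(A,c)$, and let $\xi=(\xi_1,\dots,\xi_{g+h})$ be free variables. Choose a linear map $t:B\to\F\gen\xi$ with $t(b)(T)=b$.

Suppose $\theta_l=\sum_\nu u_{l\nu}\otimes v_{l\nu}\in\Lambda(B)$ satisfy $\sum_l\theta_l\ad T_l=0$, that is,
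\begin{equation}\label{eq:rel}
\sum_{l,\nu}\big(u_{l\nu}T_l\otimes v_{l\nu}-u_{l\nu}\otimes T_lv_{l\nu}\big)=0.
\end{equation}
Define
\[
p=\sum_{l,\nu}t(u_{l\nu})\big(\xi_l\,t(v_{l\nu})-t(T_lv_{l\nu})\big).
\]
Each bracket vanishes at $T$, so $p(T)=0$. Fix a direction $H$ and put $\dot t(b)=\D t(b)(T)(H)$. Then
\[
\D p(T)(H)=\sum_l\theta_l(H_l)+\sum_{l,\nu}\big(u_{l\nu}T_l\,\dot t(v_{l\nu})-u_{l\nu}\,\dot t(T_lv_{l\nu})\big).
\]
The last sum is the image of \eqref{eq:rel} under $u\otimes v\mapsto u\,\dot t(v)$, so it is zero.

Apply this to the relation $\ad c_j-\sum_k\omega_{jk}\ad A_k=0$. We obtain polynomials $p_j$ with
\[
p_j(T)=0,\qquad \D p_j(T)(H)=H_{g+j}-\sum_k\omega_{jk}(H_k).
\]
Lemma \ref{lem:ift} applies with $L=\id$. Differentiating $p(X,y(X))=0$ at $A$ gives the formula for $\D y_j(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coef}]
Let $V=\{f(A)\mid f\in\Of_A\}$. This is a subalgebra containing the $A_k$; let $b_1,\dots,b_N$ be a basis. By Lemma \ref{lem:diff}, $Y\mapsto(\mu\otimes\id)\Delta_kf(X,Y)$ is a formal germ for each $\mu$, so its value at $A$ lies in $V$. Hence we can write
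\begin{equation}\label{eq:partial}
\Delta_kf(X,A)=\sum_{i=1}^N(\partial_{ki}f)(X)\otimes b_i .
\end{equation}
The same lemma shows that $\partial_{ki}f\in\Of_A$. In particular $\Delta_kf(A,A)\in\Lambda(V)$. By \eqref{eq:diff},
\[
\ad f(A)=\sum_k\Delta_kf(A,A)\ad A_k .
\]
So $V$ is epic over $A$, and $V\subseteq E(A)$. By Lemma \ref{lem:first}, every element of $E(A)$ is the value of a uniformly analytic germ. Thus $V=E(A)$.

Since $\Delta_kf(X,Y)$ respects direct sums in $Y$, formula \eqref{eq:partial} remains true with $A^{\oplus s}$ and $b_i^{\oplus s}$ in place of $A$ and $b_i$. Taking $X=A+H$, $Y=A^{\oplus s}$ and $S=I$ in \eqref{eq:diff} gives
\[
f(A+H)=f(A)+\sum_{k,i}(\partial_{ki}f)(A+H)\,H_kb_i .
\]
We iterate this. For triangular $H$ the remainder vanishes after $s$ steps, and we get $f(A+H)=\sum f_m(H)$ with
\[
f_m=\sum(\partial_{k_1i_1}\cdots\partial_{k_mi_m}f)(A)\;x_{k_1}b_{i_1}\cdots x_{k_m}b_{i_m}\in E(A)*\F\gen x .
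\]
Uniqueness was noted in Section \ref{sec:prelim}.
\end{proof}

Note that $f$ vanishes to order $m$ if and only if $f_0=\dots=f_{m-1}=0$.

\section{Changes of Variables}\label{sec:change}

In this section we show that $E(A)$ is a complete local invariant, and that every point can be moved to a saturated one.

\begin{theorem}\label{thm:equiv}
Let $A,A'\in M_n^g$. There is a change of variables from $A$ to $A'$ if and only if $E(A)=E(A')$.
\end{theorem}

\begin{proof}
A change of variables identifies the germs at $A$ and $A'$ and preserves their values. So $E(A)=E(A')$ by Theorem \ref{thm:coef}.

Conversely, let $B=E(A)=E(A')$, and let $R$ be the algebra of $g\times g$ matrices over $\Lambda(B)$. Consider the columns $a=(\ad A_k)_k$ and $a'=(\ad A'_k)_k$. Since $B$ is epic over both points, $a'=\alpha a$ and $a=\beta a'$ for some $\alpha,\beta\in R$.

Bass' theorem \cite[(20.9)]{Lam} states that if $R$ is semilocal and $R\alpha+\mathfrak l=R$ for a left ideal $\mathfrak l$, then $\alpha+\mathfrak l$ contains a unit. Our $R$ is finite dimensional, and we take $\mathfrak l=R(1-\beta\alpha)$. This gives a unit $\omega\in\alpha+\mathfrak l$. As $\mathfrak la=0$, we have $\omega a=a'$. By Lemma \ref{lem:first} there is $\Phi\in(\Ou_A)^g$ with $\Phi(A)=A'$ and $\D\Phi(A)=\omega$, which is invertible on $M_n^g$.
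\end{proof}

\begin{proposition}\label{prop:sat}
For every $A\in M_n^g$ there is a change of variables from $A$ to a saturated point.
\end{proposition}

\begin{proof}
We may assume $g\ge2$. Let $B=E(A)$ and $J=\rad B$. By Theorem \ref{thm:equiv} it suffices to find $A'\in B^g$ with $\F\gen{A'}=E(A')=B$. Consider two conditions on $A'\in B^g$:
\begin{enumerate}[\rm(a)]
\item $B$ is epic over $A'$;
\item $\F\gen{A'}+J=B$.
\end{enumerate}
Condition (a) says that the map $(\omega_k)\mapsto\sum\omega_k\ad A'_k$ from $\Lambda(B)^g$ to $\sum_{b\in B}\Lambda(B)\ad b$ is onto. So both are maximal rank conditions, and define Zariski open subsets of $B^g$. The first set contains $A$.

The second set is nonempty because $B/J$ is generated by two elements. Indeed, $B/J$ is a product of matrix algebras over $\F$ or, if $\F=\RR$, also over $\CC$ and $\mathbb H$. As the first generator take a diagonal matrix with distinct integer entries, and add the imaginary unit in the factors over division algebras other than $\F$. As the second take the all-ones matrix in each factor, multiplied by $\mathbf j$ in the quaternionic ones.

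Since $\F$ is infinite, some $A'$ satisfies both (a) and (b). Put $B'=\F\gen{A'}$ and $L=(B'\cap J)+J^2$. By (b), $L$ is an ideal of $B$, and
\[
\theta:B\to J/L,\qquad \theta(b'+j)=j+L\quad(b'\in B',\ j\in J),
\]
is a well-defined derivation vanishing on $B'$. The linear map $u\otimes v\mapsto u\,\theta(v)$ kills every $\Lambda(B)\ad A'_k$ and sends $\ad b$ to $-\theta(b)$. By (a), $\theta=0$, that is, $J=(B'\cap J)+J^2$. Then $J^l\subseteq B'+J^{l+1}$ for all $l\ge1$. As $J$ is nilpotent, $J\subseteq B'$ and $B'=B$.

Finally, $E(A')$ contains $B$ and is epic over $A'$, while $\ad A'_l\in\sum_k\Lambda(B)\ad A_k$. Hence $E(A')$ is epic over $A$, and $E(A')=B$.
\end{proof}

\section{Power Series Expansions without Constraints}\label{sec:main}

We now parametrize all germs at $A$, and then draw consequences for interpolation and for the algebras of germs.

\subsection{The Expansion Theorem}

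\begin{theorem}\label{thm:main}
Let $A\in M_n^g$, $N=\dim E(A)$ and $r=(g-1)N+1$. There are $t_1,\dots,t_N\in\Ou_A$ and $q=(q_1,\dots,q_r)\in(\Ou_A)^r$ with $q(A)=0$ such that
\begin{equation}\label{eq:main}
(\varphi_1,\dots,\varphi_N)\longmapsto f=\sum_{i=1}^Nt_i\,\varphi_i(q)
\end{equation}
is a linear bijection $\F\ser^N\to\Of_A$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $f\in\Oa_A$ if and only if all $\varphi_i$ are convergent.
\item $f\in\Ou_A$ if and only if all $\varphi_i$ are uniformly convergent.
\item $f$ vanishes to order $m$ if and only if no $\varphi_i$ has a term of degree less than $m$.
\end{enumerate}
If $A$ is saturated, the $t_i$ can be taken to be words of length less than $N$, and the $q_e$ to be free polynomials of degree at most $N$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:sat} we may assume that $A$ is saturated. In general one composes the $t_i$ and $q_e$ with the change of variables. Put $B=E(A)=\F\gen A$.

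\emph{Choice of $t$ and $q$.} Start with $t_1=1$. As long as the matrices $b_i=t_i(A)$ do not span $B$, their span is not invariant under left multiplication by the $A_k$. We then append a word $x_kt_i$ whose value is outside this span. This produces words $t_1,\dots,t_N$ of length less than $N$ whose values $b_i$ form a basis of $B$. Let $t:B\to\F\gen x$ be the linear map with $t(b_i)=t_i$, and set
\[
q_{ki}=x_kt_i-t(A_kb_i).
\]
For exactly $N-1$ pairs $(k,i)$ the word $x_kt_i$ is one of the $t_j$, and then $q_{ki}=0$. The remaining $gN-(N-1)=r$ pairs form a set $Q$, which we use to index $q$ and $z$.

We have $q(A)=0$, so $q(A+H)$ is triangular whenever $H$ is. Thus \eqref{eq:main} is a finite sum on each level of $\cN(A)$ and defines a formal germ. Moreover, $w(q)$ vanishes to order $|w|$ for every word $w$ in $z$.

\emph{Existence.} Let $f\in\Of_A$ and $X\in\cN(A)[d]$. By \eqref{eq:diff} and \eqref{eq:partial}, the following holds in $M_d\otimes B$:
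\[
f(X)\otimes1-1\otimes f(A)=\sum_{k,i}\Big((\partial_{ki}f)(X)X_k\otimes b_i-(\partial_{ki}f)(X)\otimes A_kb_i\Big).
\]
Applying $u\otimes b\mapsto u\,t(b)(X)$, we get the division formula
\[
f=t\big(f(A)\big)+\sum_{e\in Q}(\partial_ef)\,q_e .
\]
For $w=z_{e_1}\cdots z_{e_m}$ put $\partial_w=\partial_{e_1}\cdots\partial_{e_m}$. Iteration gives
\begin{equation}\label{eq:div}
f=\sum_{|w|<m}t\big((\partial_wf)(A)\big)\,w(q)+\sum_{|w|=m}(\partial_wf)\,w(q).
\end{equation}
Choose functionals $\lambda_i$ on $M_n$ with $\lambda_i(b_j)=1$ for $i=j$ and $0$ otherwise. The last sum in \eqref{eq:div} vanishes to order $m$. Hence \eqref{eq:main} holds with $\varphi_i=\sum_w\lambda_i\big((\partial_wf)(A)\big)w$.

\emph{Uniqueness.} Let $f$ be given by \eqref{eq:main}. We recover the $\varphi_i$ from $f$. Identify $\F^d\otimes M_n$ with $\F^{dn\cdot n}$ by listing the columns of each matrix, so that left multiplication by $a\in M_n$ becomes $a^{\oplus dn}$. For $Z\in M_d^r$ define operators on this space by
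\[
H_k(Z)(v\otimes c)=\sum_{i:\,(k,i)\in Q}\lambda_i(c)\,Z_{ki}v\otimes1,\qquad Y=A+H(Z).
\]
If $Z$ is strictly upper triangular, then $H(Z)$ is triangular and $Y\in\cN(A)$. Setting $Z_{ki}=0$ for $(k,i)\notin Q$, we have
\[
Y_k(v\otimes b_i)=v\otimes A_kb_i+Z_{ki}v\otimes1 .
\]
By induction along the construction of the $t_i$, this gives $t_i(Y)(v\otimes1)=v\otimes b_i$. It follows that $q_e(Y)(v\otimes1)=Z_ev\otimes1$ for $e\in Q$. Therefore
\[
f(Y)(v\otimes1)=\sum_i\varphi_i(Z)v\otimes b_i
\]
for strictly upper triangular $Z$. These values determine the $\varphi_i$.

More precisely, let $\iota v=v\otimes1$ and $\pi_i=\id\otimes\lambda_i$, and let $\sum f_m$ be the series of $f$. The coefficients of $f_m$ act only on the second tensor factor. So $\pi_if_m(H(Z))\iota$ is a homogeneous free polynomial of degree $m$ in $Z$. It must be the homogeneous part of $\varphi_i$ of that degree:
\begin{equation}\label{eq:recover}
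\varphi_{i,m}(Z)=\pi_i\,f_m\big(H(Z)\big)\,\iota\qquad\text{for all $Z$}.
\end{equation}
This proves the forward implication in (3). The converse holds because $w(q)$ vanishes to order $|w|$.

\emph{Convergence.} The norms of $\pi_i$, $\iota$ and of the linear map $Z\mapsto H(Z)$ are bounded independently of $d$. By \eqref{eq:recover}, if the series of $f$ is (uniformly) convergent, then so are the $\varphi_i$. Conversely, suppose the $\varphi_i$ are (uniformly) convergent. They are then (uniformly) analytic free maps at $0=q(A)$. So $X\mapsto\sum t_i(X)\varphi_i(q(X))$ is (uniformly) analytic at $A$, and it restricts to $f$.
\end{proof}

\begin{remark}
By (3), the truncations $f_0+\dots+f_m$ of the expansions \eqref{eq:KS} form a vector space of dimension exactly
\[
N(1+r+\dots+r^m).
\]
Each truncation of a formal germ is attained by a uniformly analytic one, since the $\varphi_i$ may be replaced by polynomials.
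\end{remark}

\subsection{Interpolation and Approximation}
For semisimple points, the existence of the polynomials in (3) below is the Hermite interpolation theorem \cite[Theorem D]{KVV}. Finite sets of points are covered by passing to their direct sum.

\begin{corollary}\label{cor:hermite}
With $N=\dim E(A)$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $A$ is saturated.
\item Every $f\in\Ou_A$ agrees at $A$ with a free polynomial.
\item For every $f\in\Of_A$ and $m\ge1$ there is $p\in\F\gen x$ of degree less than $mN$ such that $f-p$ vanishes to order $m$.
\item Every $f\in\Ou_A$ is a uniform limit of free polynomials on some $\cB(A,\rho)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). The first sum in \eqref{eq:div} has degree at most $N-1+(m-1)N$, which gives (3). If $f\in\Ou_A$, these sums converge uniformly on
\[
\{X\mid\|X\|<K,\ \|q(X)\|<1/K\}
\]
for large $K$. This set contains a ball $\cB(A,\rho)$, on which the limit equals $f$ by the identity theorem. This gives (4). Each of (3) and (4) implies (2), and (2) implies (1) by Theorem \ref{thm:coef}.
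\end{proof}

By Proposition \ref{prop:sat}, statements (3) and (4) hold at \emph{every} point if polynomials in $x$ are replaced by polynomials in a suitable change of variables $\Phi(x)$.

\subsection{Algebras of Germs}
The next result extends \cite[Theorems E and F]{KVV} beyond semisimple points. (The analytic germs of \cite{KVV} are required to live on open sets closed under direct sums; the formal and uniformly analytic germs are the same as ours.)

\begin{corollary}\label{cor:iso}
\begin{enumerate}[\rm(1)]
\item If $A$ is saturated and $I=\{p\in\F\gen x\mid p(A)=0\}$, then $\Of_A\cong\varprojlim\F\gen x/I^m$.
\item For arbitrary $A\in M_n^g$ and $A'\in M_{n'}^g$, each of the conditions
\[
\Of_A\cong\Of_{A'},\qquad\Oa_A\cong\Oa_{A'},\qquad\Ou_A\cong\Ou_{A'}
\]
is equivalent to $E(A)/\rad E(A)\cong E(A')/\rad E(A')$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Elements of $I^m$ vanish to order $m$. So there is a homomorphism from the inverse limit to $\Of_A$, and it is onto by Theorem \ref{thm:main}. For injectivity, let $p\in\F\gen x$ vanish to order $m$. By Theorem \ref{thm:main}(3), the first sum in \eqref{eq:div} is zero for $f=p$. Each $\partial_wp$ is a polynomial, and a polynomial is determined by its germ. Hence $p\in I^m$.

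(2) In each of the three algebras, a germ with invertible value at $A$ is invertible. So the kernel of the evaluation onto $E(A)$ lies in the Jacobson radical. The quotient by this radical is therefore $\Sigma=E(A)/\rad E(A)$.

For the converse we may assume that $A$ is saturated. Embed $\Sigma$ in a matrix algebra, and let $A^0$ be the image of $A$. Then $\F\gen{A^0}=E(A^0)=\Sigma$. By Theorem \ref{thm:equiv}, the algebras of germs at $A^0$ depend only on $\Sigma$ and $g$. It remains to identify them with those at $A$.

The ideals $I$ and $I_0$ of $A$ and $A^0$ satisfy $I_0^l\subseteq I\subseteq I_0$ for some $l$. So (1) identifies $\Of_A$ with $\Of_{A^0}$, and an expansion \eqref{eq:main} at either point represents the same element at the other. Consider such an expansion with convergent $\varphi_i$. At the other point the tuple $q$ is jointly nilpotent, hence similar to tuples of arbitrarily small norm. So the expansion is analytic at that point as well; the similarity may depend on the level. If the $\varphi_i$ are uniformly convergent, one similarity serves for all levels, and the expansion is uniformly analytic.
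\end{proof}

\section{Free Maps with Involution}\label{sec:O}

In this section $\F=\RR$. We sharpen \cite[Theorem 4.10]{KS} by describing all Taylor series of $\OO$-free maps, and we do not assume analyticity.

The $2g$-tuple $\bA=(A,A^t)$ generates a semisimple algebra, so it is saturated. Let
\[
N=\dim\RR\gen{A,A^t},\qquad r=(2g-1)N+1,
\]
and regard the polynomials $t_i,q_e$ of Theorem \ref{thm:main} for $\bA$ as elements of $\RR\gen{x,x^t}$. For $\varphi\in\RR\ser^N$ put
\[
P_m=\sum_it_i\,\varphi_{i,m}(q)\in\RR\gen{x,x^t}.
\]
We say that $\varphi$ {\bf represents} $f$ if, for all $L$ and $s$, the derivatives of order less than $L$ of $f-\sum_{m<L}P_m$ vanish at $A^{\oplus s}$.

\begin{theorem}\label{thm:O}
\begin{enumerate}[\rm(1)]
\item Every $\OO$-free map $f$ that is smooth at $A$ is represented by a unique $\varphi\in\RR\ser^N$.
\item If $f$ is analytic at $A$, then $\varphi$ is convergent and $f=\sum_mP_m$ near each $A^{\oplus s}$. Every convergent $\varphi$ arises in this way.
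\item Every $\varphi\in\RR\ser^N$ represents a smooth $\OO$-free map defined on all $g$-tuples of real matrices.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:KS}, the homogeneous Taylor parts of $f$ are $f_m(H)=F_m(H,H^t)$, where $F=\sum F_m$ is a series in $2g$ variables. We show that $F$ defines a formal germ at $\bA$.

Extend $f_m$ polynomially to complex matrices. Let
\[
\gamma=\frac1{\sqrt2}\begin{pmatrix}1&1\\ \mathrm i&-\mathrm i\end{pmatrix}\otimes I_{ns},\qquad W(H,K)=\gamma\,(H\oplus K^t)\,\gamma^{-1}
\]
for complex matrices or tuples $H,K$ of size $ns$. The matrix $\gamma$ is unitary, it commutes with the coefficients of $F_m$, and $\gamma^t\gamma=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. Hence $W(H,K)^t=W(K,H)$ and
\begin{equation}\label{eq:W}
f_m\big(W(H,K)\big)=\gamma\,\big(F_m(H,K)\oplus F_m(K^t,H^t)\big)\,\gamma^{-1}.
\end{equation}
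In particular, $F_m$ is determined by $f_m$.

For real skew-symmetric $a$, differentiating $f(e^{\tau a}Xe^{-\tau a})=e^{\tau a}f(X)e^{-\tau a}$ gives $\D f(X)([a,X])=[a,f(X)]$. The Taylor parts of degree $m$ at $A^{\oplus2s}$ yield
\[
\D f_{m+1}(W)([a,A])+\D f_m(W)([a,W])=[a,f_m(W)].
\]
This is a polynomial identity, so it holds for complex $W$ and complex skew-symmetric $a$. Take $W=W(H,K)$ and $a=W(S,-S)$. Then $[a,W]=W([S,H],[S,K])$ and $A^{\oplus 2s}=W(A,A^t)$. With $\bH=(H,K)$, the first block in \eqref{eq:W} gives
\begin{equation}\label{eq:inf}
\D F_{m+1}(\bH)([S,\bA])+\D F_m(\bH)([S,\bH])=[S,F_m(\bH)]
\end{equation}
for all $S\in M_{ns}$.

Now let $\bH$ be triangular, and let $S$ commute with $\bA+\bH$. Then $[S,\bH]=-[S,\bA]$. So the sum of the left sides of \eqref{eq:inf} over $m\le L$ telescopes to $\D F_{L+1}(\bH)([S,\bA])$. This is zero for $L\ge2s$, because each of its terms contains $s$ consecutive triangular factors. Thus $S$ commutes with $F(\bH)$. Apply this to $\bH=\bH'\oplus\bH''$ and an $S$ supported in the upper right corner. We find that $\bA+\bH\mapsto F(\bH)$ respects intertwiners, so it extends to a free map on $\cN(\bA)$.

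By Theorem \ref{thm:main}, $F=\sum t_i\varphi_i(q)$ for a unique $\varphi$. Substituting $(H,H^t)$ shows that $\varphi$ represents $f$. Any $\varphi$ representing $f$ gives the same $F$, by \eqref{eq:W}. This proves uniqueness.

(2) If $f$ is analytic, \eqref{eq:W} shows that $F$ is convergent. By \eqref{eq:recover}, so is $\varphi$. For any convergent $\varphi$, the sum $\sum P_m$ is an $\OO$-free map on its set of convergence. It converges uniformly on a complex neighborhood of each $A^{\oplus s}$, so it is analytic at $A$ and is represented by $\varphi$. Two analytic maps with the same Taylor series agree near these points.

(3) We adapt the proof of Borel's lemma. Choose a real $\psi\in C_c^\infty(\RR)$ with $\psi(u)=u$ on $[-1,1]$. Let $\kappa(Z)$ be the upper right block of $\psi\left(\begin{smallmatrix}0&Z\\Z^t&0\end{smallmatrix}\right)$. Then $\kappa$ is $\OO$-free, and $\kappa(Z)=Z$ for $\|Z\|\le1$. For symmetric $U$ we have $\psi(U)=\int\hat\psi(\tau)e^{\mathrm i\tau U}d\tau$ with $\hat\psi$ rapidly decreasing. Hence $\kappa$ is smooth, and each of its derivatives is bounded. Applying $\kappa$ to each entry of a tuple, put
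\[
P_{m,\varepsilon}=\varepsilon^m\sum_it_i\,\varphi_{i,m}\big(\kappa(q/\varepsilon)\big),\qquad 0<\varepsilon\le1.
\]
This smooth $\OO$-free map agrees with $P_m$ near each $A^{\oplus s}$. On compact sets its derivatives of order $l$ are $O(\varepsilon^{m-l})$. For $m\ge1$ choose $\varepsilon_m$ so that all derivatives of order less than $m$ are bounded by $2^{-m}$ at tuples of size and norm at most $m$. Then $P_0+\sum_{m\ge1}P_{m,\varepsilon_m}$ converges locally uniformly, with all derivatives, in each size. Its sum is represented by $\varphi$.
\end{proof}

\section{Examples}\label{sec:ex}

The examples below show that $E(A)$ can coincide with either end of the chain $\F\gen A\subseteq E(A)\subseteq C(C(A))$, or with neither. We write $e_{ij}$ for the matrix units.

\begin{example}\label{ex:nil}
Let $A=(e_{12},e_{23})\in M_3^2$. Then $C(A)=\F+\F e_{13}$. So $E_1=C(C(A))$ consists of the upper triangular matrices $b$ with $b_{11}=b_{33}$, and has dimension $5$. The functional $u\otimes v\mapsto u_{11}v_{22}$ vanishes on each $\Lambda(E_1)\ad A_k$ and sends $\ad b$ to $b_{11}-b_{22}$. Hence
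\[
E(A)=E_2=\operatorname{span}\{1,e_{12},e_{23},e_{13}\}=\F\gen A .
\]
Thus $e_{22}$ lies in the double centralizer, but is not a value at $A$ of any formal germ. The point $A$ is saturated and not semisimple. In Theorem \ref{thm:main} one can take
\[
t=(1,\,x_1,\,x_2,\,x_1x_2),\qquad q=(x_1^2,\,x_2x_1,\,x_2^2,\,x_1^2x_2,\,x_2x_1x_2).
\]
\end{example}

\begin{example}\label{ex:AM}
Let $A=(e_{12},e_{11})\in M_2^2$, the point considered in \cite[Section 7]{AM2}. It generates the upper triangular matrices, and $C(A)=\F$. So $E_1=E_0$ and $E(A)=M_2$, which recovers the existence of a free map with $f(A)=e_{21}$. Theorem \ref{thm:equiv} gives more: a change of variables takes this reducible point to the irreducible point $(e_{12},e_{21})$.
\end{example}

\begin{example}
Let $A=(e_{12},e_{23})\oplus(1+e_{12},e_{11})\in M_5^2$. The two summands of $A_1$ have disjoint spectra, so the projection $e$ onto the first summand lies in $\F\gen A$. Consequently $E_1$ is block diagonal.

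For a block diagonal algebra $B=B'\times B''$ containing the $A_k$, the left ideal $\sum_k\Lambda(B)\ad A_k$ contains $\ad e$. It therefore contains $B'\otimes B''$ and $B''\otimes B'$, and $\dom B=\dom B'\times\dom B''$. By Examples \ref{ex:nil} and \ref{ex:AM}, the algebras
\[
\F\gen A\subsetneq E(A)\subsetneq C(C(A))
\]
have dimensions $7$, $8$ and $9$.
\end{example}

\begin{thebibliography}{KVV}

\bibitem[AKV]{AKV} G. Abduvalieva, D.\,S. Kaliuzhnyi-Verbovetskyi, \emph{Implicit/inverse function theorems for free noncommutative functions}, J. Funct. Anal. 269 (2015), 2813--2844.

\bibitem[AM]{AM2} J. Agler, J.\,E. McCarthy, \emph{The implicit function theorem and free algebraic sets}, Trans. Amer. Math. Soc. 368 (2016), 3157--3175.

\bibitem[CQ]{CQ} J. Cuntz, D. Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. 8 (1995), 251--289.

\bibitem[Isb]{Isb} J.\,R. Isbell, \emph{Epimorphisms and dominions}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 232--246.

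\bibitem[KV]{KV} D.\,S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, \emph{Foundations of free noncommutative function theory}, Math. Surveys Monogr. 199, Amer. Math. Soc., 2014.

\bibitem[K\v S]{KS} I. Klep, \v S. \v Spenko, \emph{Free function theory through matrix invariants}, Canad. J. Math. 69 (2017), 408--433. Numbering refers to arXiv:1407.7551.

\bibitem[KVV]{KVV} I. Klep, V. Vinnikov, J. Vol\v ci\v c, \emph{Local theory of free noncommutative functions: germs, meromorphic functions and Hermite interpolation}, Trans. Amer. Math. Soc. 373 (2020), 5587--5625; arXiv:1905.13303.

\bibitem[Lam]{Lam} T.\,Y. Lam, \emph{A first course in noncommutative rings}, 2nd ed., Grad. Texts in Math. 131, Springer, 2001.

\bibitem[Lew]{Lew} J. Lewin, \emph{Free modules over free algebras and free group algebras: the Schreier technique}, Trans. Amer. Math. Soc. 145 (1969), 455--465.

\bibitem[Sil]{Sil} L. Silver, \emph{Noncommutative localizations and applications}, J. Algebra 7 (1967), 44--76.

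\bibitem[Ta1]{Tay72} J.\,L. Taylor, \emph{A general framework for a multi-operator functional calculus}, Adv. Math. 9 (1972), 183--252.

\bibitem[Ta2]{Tay73} J.\,L. Taylor, \emph{Functions of several noncommuting variables}, Bull. Amer. Math. Soc. 79 (1973), 1--34.

\bibitem[Wal]{Wal} J.\,L. Walsh, \emph{Interpolation and approximation by rational functions in the complex domain}, Amer. Math. Soc. Colloq. Publ. 20, 1935.

\end{thebibliography}

\end{document}
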